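# A short proof of the AltGD-Min guarantee for low-rank column-wise sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Nayer–Vaswani recovery theorem for AltGD-Min, for their algorithm and with their constants. The initialization and the gradient are both built from Gaussian back-projections. Given the measurements, a back-projection is exactly a column rescaling of the signal plus a matrix with independent Gaussian columns. The rescaling is harmless in both places, so neither matrix has to be compared with its expectation. The proof needs no net argument and no sin Θ theorem. A short addendum makes the total sample complexity linear in the rank.

## 1. The theorem and its history

### Setting

Let $X^*=[x_1^*,\dots,x_q^*]\in\mathbb R^{n\times q}$, with $n\ge2$, have rank $r$. Let $\sigma_{\max}$ and $\sigma_{\min}$ be its largest and smallest nonzero singular values, and let $\kappa=\sigma_{\max}/\sigma_{\min}$. As in [1], assume that for some $\mu\ge1$,
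$$\max_k\|x_k^*\|\le\mu\,\sigma_{\max}\sqrt{r/q}.$$

We write $\|\cdot\|$ for the Euclidean or operator norm, $\sigma_r(\cdot)$ for the $r$-th largest singular value, and $[z_k]$ for the matrix with columns $z_1,\dots,z_q$.

Let $U^*$ be an orthonormal basis matrix for the range of $X^*$, and put $P=I-U^*U^{*\top}$. For $U\in\mathbb R^{n\times r}$ with orthonormal columns, define
$$\mathrm{SD}(U)=\|PU\|_F,\qquad \mathrm{SD}_2(U)=\|PU\|.$$
The matrices $PU$ and $(I-UU^\top)U^*$ have the same singular values, namely the sines of the principal angles.

A *batch of size $m$* consists of independent $m\times n$ standard Gaussian matrices $A_1,\dots,A_q$ and the vectors $y_k=A_kx_k^*$. Different batches are independent. AltGD-Min [1, Algorithm 1] is the following algorithm.

**Initialization.** Take one batch of size $m=m_0$ and put
$$\alpha=\frac{9\kappa^2\mu^2}{mq}\sum_k\|y_k\|^2 .$$
Obtain $v_k$ from $y_k$ by zeroing the entries whose square exceeds $\alpha$. Let $U_0$ consist of the top $r$ left singular vectors of $M=\frac1m[A_k^\top v_k]$.

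**Iteration $t\ge1$.** Take two fresh batches $(A_k,y_k)$ and $(A_k',y_k')$ of size $m=m_t$. With $U=U_{t-1}$, put
$$b_k=(A_kU)^\dagger y_k,\qquad B=[b_k],\qquad X_t=UB,$$
$$\widehat U=U-\frac\eta m\sum_kA_k'^\top(A_k'Ub_k-y_k')\,b_k^\top .$$
Define $U_t$ by the QR decomposition $\widehat U=U_tR$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $0<\eta\le0.5/\sigma_{\max}^2$. Suppose that*
$$m_0q\ge C\kappa^6\mu^2(n+q)r^2\tag{1}$$
*and that, for $t\ge1$,*
$$m_tq\ge C\kappa^4\mu^2(n+q)r,\qquad m_t\ge C\max(r,\log q,\log n).\tag{2}$$
*Put*
$$\delta_t=\Big(1-\frac{0.4\,\eta\sigma_{\max}^2}{\kappa^2}\Big)^t\,\frac{0.09}{\kappa^2}.$$
*Then for each $T\ge0$, with probability at least $1-\frac12(T+1)n^{-10}$, we have $\mathrm{SD}(U_t)\le\delta_t$ for $0\le t\le T$, and*
$$\|(X_t)_k-x_k^*\|\le1.1\,\delta_{t-1}\|x_k^*\|,\qquad \|X_t-X^*\|_F\le1.1\,\delta_{t-1}\|X^*\|$$
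*for $1\le t\le T$ and all $k$.*

*In particular, let $0<\epsilon<1$, $\eta=0.5/\sigma_{\max}^2$ and $T\ge5\kappa^2\log(1/\epsilon)$. On the same event,*
$$\mathrm{SD}(U_T)\le\epsilon,\qquad \|(X_T)_k-x_k^*\|\le\epsilon\|x_k^*\|\ \text{ for all }k,\qquad \|X_T-X^*\|_F\le\epsilon\|X^*\|.$$

This contains the main theorem of Nayer and Vaswani [1, Theorem 2.1], which has $r^2\log\kappa$ in place of $r$ in the first condition of (2). We read two points of that statement as its proof requires. The factor $\log\kappa$ means $\max(1,\log\kappa)$, and the failure probability at $t=0$ is $n^{-10}$ rather than $0$.

### Previous proofs

The proof in [1] uses a Hessian expansion, Wedin's theorem and a series of net arguments. A further appendix of six lemmas handles the dependence of $\alpha$ on the data. Its initialization result [1, Theorem 3.1] requires $m_0q\ge C\kappa^4\mu^2(n+q)r^2/\delta_0^2$. At $\delta_0=0.09/\kappa^2$ this gives $\kappa^8$, rather than the stated $\kappa^6$.

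The simplest proof I know of is Vaswani's [2]; see also the survey [3]. It removes the Hessian and proves convergence in $\mathrm{SD}_2$ from
$$C\kappa^4\mu^2(n+q)r\,\big(\kappa^4r+\log(1/\epsilon)\big)$$
measurements, as stated there. It already obtains a per-iteration sample size linear in $r$. It imports four initialization results from [1], and it changes the algorithm by computing $\alpha$ from a separate batch.

### What is new

The main contribution is the proof. One identity, Lemma 3, replaces the expectation calculations and the deviation estimates for both the gradient and the initialization.

| Step | Proof in [2], with its imports | This proof |
|---|---|---|
| Least squares | Separate lemma on the coefficient error | Comparison of two residuals |
| Gradient | Mean, Bernstein bound, net | Lemma 3 |
| Initial matrix | Truncated mean, Hoeffding bound, net | Lemma 3 and a count of atypical columns |
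| Initial subspace | Wedin's theorem | The defining equations of the SVD |
| Threshold $\alpha$ | Extra independent batch | Same batch, no extra argument |
| Power of $\kappa$ in (1) | $8$ | $6$ |

Sections 2–5 contain the whole proof and use no result from [1–3]. Section 6, which is not needed for Theorem 1, removes the remaining factor of $r$.

Several ingredients are borrowed. The algebra in Step 3 of Section 3 follows [2], and similar algebra appears in [4]. The residual comparison is the standard sketch-and-solve argument [5]. Splitting a Gaussian measurement along and orthogonal to the signal is classical; see, for example, [6]. In [1] that splitting is used to compute the mean of $M$. Lemma 2 is a weak form of Anderson's Gaussian comparison inequality.

## 2. The back-projection identity

Rescaling $X^*$ and $\eta$, we may assume $\sigma_{\max}=1$. For the batch size $m$ under discussion, write
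$$\sigma=1/\kappa,\qquad N=n+q,\qquad \rho=\mu\sqrt{r/q},\qquad \tau=\rho\sqrt{N/m}.$$
Thus $\eta\le\frac12$ and $\|x_k^*\|\le\rho$. Note that $e^{-11N}\le e^{-11}n^{-10}$.

We use two textbook facts from probability.

**(F1) Gaussian matrices** [7, Corollary 5.35]. Let $G$ be an $n_1\times n_2$ standard Gaussian matrix and let $s\ge0$. With probability at least $1-2e^{-s^2/2}$, every $x$ satisfies
$$(\sqrt{n_1}-\sqrt{n_2}-s)\|x\|\le\|Gx\|\le(\sqrt{n_1}+\sqrt{n_2}+s)\|x\|.$$

**(F2) A case of Bernstein's inequality** [8, Theorem 2.8.2]. Let $\zeta_j$ be independent standard normals and let $0\le a_j\le a$. Let $\phi(z)$ be either $z^2$ or $z^2\mathbf 1_{\{|z|\le2\}}$. Then $\sum_ja_j\phi(\zeta_j)$ is within 10% of its mean with probability at least $1-2\exp(-c\sum_ja_j/a)$, where $c>0$ is absolute. The two values of $\mathbb E\phi(\zeta_j)$ are $1$ and $0.738\ldots$.

**Lemma 2.** *Suppose that $W\in\mathbb R^{n\times q}$ has independent columns with laws $\mathcal N(0,\Gamma_k)$, where $\Gamma_k\preceq I$. Then $\|W\|\le7\sqrt N$ with probability at least $1-e^{-11N}$.*

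*Proof.* Take $W'$ independent of $W$, with independent columns $\mathcal N(0,I-\Gamma_k)$. Both $W+W'$ and $W-W'$ are standard Gaussian matrices, and $W$ is their average. Apply (F1) to each with $s=5\sqrt N$. The failure probability is at most $4e^{-12.5N}\le e^{-11N}$. ∎

**Lemma 3 (back-projection).** *Fix $H=[h_k]\in\mathbb R^{n\times q}$, and let $A_1,\dots,A_q$ be independent $m\times n$ standard Gaussian matrices. Obtain $v_k$ from $A_kh_k$ by zeroing a set of entries, possibly empty. This set may depend on all of $A_1h_1,\dots,A_qh_q$. Then*
$$\frac1m[A_k^\top v_k]=HD+W\Lambda,$$
*where $D$ and $\Lambda$ are diagonal with entries*
$$d_k=\frac{\|v_k\|^2}{m\|h_k\|^2}\quad(d_k=1\text{ if }h_k=0),\qquad \lambda_k=\frac{\|v_k\|}{m},$$
*and $\|W\|\le7\sqrt N$ with probability at least $1-e^{-11N}$.*

*Proof.* Let $Q_k$ be the orthogonal projection onto $h_k^\perp$. Put $w_k=Q_kA_k^\top v_k/\|v_k\|$, with $w_k=0$ if $v_k=0$, and let $W=[w_k]$. Since
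$$\langle h_k,A_k^\top v_k\rangle=\langle A_kh_k,v_k\rangle=\|v_k\|^2,$$
the identity is the decomposition of each column along and orthogonal to $h_k$.

The Gaussian matrices $A_kQ_k$ are independent of each other and of the vectors $A_1h_1,\dots,A_qh_q$. Condition on these vectors, which fixes every $v_k$. The $w_k$ are then independent, and each is either zero or $\mathcal N(0,Q_k)$. Apply Lemma 2. ∎

## 3. One iteration

**Proposition 4.** *Fix $U$ with $\delta:=\mathrm{SD}(U)\le0.09\sigma^2$. Suppose that $\tau\le\sigma^2/90$ and $m\ge C\max(r,\log q,\log n)$. Run one iteration from $U$, call its output $U^+$, and put $H=[h_k]=UB-X^*$. With probability at least $1-\frac12n^{-10}$,*
$$\|h_k\|\le1.1\,\delta\|x_k^*\|\ \text{ for all }k,\qquad \|H\|_F\le1.1\,\delta,\tag{3}$$
*and $\mathrm{SD}(U^+)\le(1-0.4\eta\sigma^2)\delta$.*

*Proof.* Let $L\subseteq\mathbb R^n$ be a fixed subspace of dimension at most $r+1$. For large $C$ we have $\sqrt{r+1}\le\sqrt m/50$. By (F1) with $s=\sqrt m/50$, an $m\times n$ standard Gaussian matrix $A$ satisfies
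$$0.96\sqrt m\,\|x\|\le\|Ax\|\le1.04\sqrt m\,\|x\|\qquad\text{for all }x\in L,\tag{4}$$
except with probability $2e^{-m/5000}$. We will use (4) $2q$ times and Lemma 3 once. For large $C$, the total failure probability is at most
$$4qe^{-m/5000}+e^{-11N}\le\tfrac12n^{-10}.$$

**Step 1: least squares.** Put $p_k=(I-UU^\top)x_k^*$. The vector $b_k$ minimizes $\|A_k(Ub-x_k^*)\|$. Comparing with $b=U^\top x_k^*$ gives $\|A_kh_k\|\le\|A_kp_k\|$. Applying (4) to the span of $U$ and $x_k^*$, we get
$$\|h_k\|\le1.1\|p_k\|.$$
This proves (3), because $[p_k]=(I-UU^\top)U^*\cdot U^{*\top}X^*$ and the first factor has Frobenius norm $\delta$.

In particular $\|H\|\le0.1\sigma^2$. Since $UB=X^*+H$ and $U$ has orthonormal columns,
$$\|b_k\|\le1.1\rho,\qquad \|B\|\le1.1,\qquad \sigma_r(B)\ge0.9\sigma.\tag{5}$$

**Step 2: the gradient.** Condition on the first batch, which fixes $B$ and $H$. We have $A_k'Ub_k-y_k'=A_k'h_k$. Lemma 3 with $v_k=A_k'h_k$ therefore gives
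$$\widehat U=U-\eta\,(HDB^\top+E),\qquad E=W\Lambda B^\top .$$
By (4) on the span of $h_k$, we have $0.9\le d_k\le1.1$ and $\lambda_k\le1.04\|h_k\|/\sqrt m$. Hence
$$\|E\|_F\le\|W\|\,\|\Lambda\|_F\max_k\|b_k\|\le7\sqrt N\cdot\frac{1.04\cdot1.1\,\delta}{\sqrt m}\cdot1.1\rho\le9\tau\delta\le0.1\sigma^2\delta.\tag{6}$$

**Step 3: contraction.** Since $PX^*=0$, we have $PH=PUB$. Thus
$$P\widehat U=PU\,(I-\eta BDB^\top)-\eta PE.$$
By (5), the eigenvalues of the symmetric matrix $BDB^\top$ lie in $[0.7\sigma^2,\,1.4]$. Put $\theta=\eta\sigma^2$. As $\eta\le\frac12$, we obtain
$$\|P\widehat U\|_F\le(1-0.7\theta)\delta+0.1\theta\delta=(1-0.6\theta)\delta.$$
Also,
$$\sigma_r(\widehat U)\ge1-\eta\big(\|H\|\|D\|\|B\|+\|E\|\big)\ge1-0.2\theta.$$
Finally, $U^+=\widehat UR^{-1}$ and $\|R^{-1}\|=1/\sigma_r(\widehat U)$. Therefore
$$\mathrm{SD}(U^+)\le\frac{1-0.6\theta}{1-0.2\theta}\,\delta\le(1-0.4\theta)\delta.\qquad∎$$

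## 4. Initialization

Condition (1) allows $m_0$ to be much smaller than $\log q$, so some columns may have atypical measurements. We show that these columns are few and affect $U_0$ only to second order. All constants in $O(\cdot)$ are absolute.

**Proposition 5.** *There are absolute constants $c_0,K>0$ such that, if $\tau\le c_0\sigma^3$, then $\mathrm{SD}_2(U_0)\le K\tau/\sigma$ with probability at least $1-4e^{-11N}$.*

*Proof.* Write $x_k^*=\|x_k^*\|u_k$ with $u_k$ a unit vector, and put $\zeta_k=A_ku_k$. Then $y_k=\|x_k^*\|\zeta_k$, and the entries $\zeta_{ki}$ are independent standard normals. Call $k$ *good* if
$$\sum_i\zeta_{ki}^2\le2m\qquad\text{and}\qquad\sum_i\zeta_{ki}^2\mathbf 1_{\{|\zeta_{ki}|\le2\}}\ge m/2.$$
Let $S$ be the set of the remaining indices. For $J\subseteq\{1,\dots,q\}$, let $A_J$ be the $m|J|\times n$ matrix obtained by stacking the $A_k$ with $k\in J$.

**Step 1: four events.** For small $c_0$, each of the following statements fails with probability at most $e^{-11N}$.

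(a) *$M=X^*D+W\Lambda$ with $\|W\|\le7\sqrt N$.* This is Lemma 3, which applies because $\alpha$ is a function of $y_1,\dots,y_q$.

(b) *$4\rho^2\le\alpha\le10\kappa^2\rho^2$.* The mean $\mathbb E\alpha=9\kappa^2\rho^2\|X^*\|_F^2/r$ lies in $[9\rho^2,9\kappa^2\rho^2]$. Apply (F2) with the weights $\|x_k^*\|^2\le\rho^2$, each repeated $m$ times, and note that $m\|X^*\|_F^2/\rho^2\ge N/\tau^2\ge N/c_0^2$.

(c) *$m|S|\le24N/c$.* We have $m=\rho^2N/\tau^2\ge1/c_0^2$. By (F2), each index lies in $S$ with probability at most $4e^{-cm}\le e^{-cm/2}$, independently of the others. So a fixed $J$ with $m|J|>24N/c$ is contained in $S$ with probability at most $e^{-12N}$. There are at most $2^q$ such sets.

(d) *$\|A_J\|\le\sqrt{m|J|}+6\sqrt N$ for every $J$.* Apply (F1) with $s=5\sqrt N$ to each of the $2^q$ sets.

Assume (a)–(d). The rest of the proof is deterministic. Let $\Pi$ be the $q\times q$ diagonal projection onto the good indices.

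**Step 2: the good columns.** By (b), every entry with $|\zeta_{ki}|\le2$ survives truncation. Hence each good $k$ has $d_k\ge\frac12$ and $\lambda_k\le\rho\sqrt{2/m}$. By (a),
$$M\Pi=X^*\Pi D+E,\qquad E:=W\Lambda\Pi,\qquad \|E\|\le10\tau.$$
By (c), $\|X^*-X^*\Pi\|\le\rho\sqrt{|S|}=O(\tau)$. So, for small $c_0$,
$$\sigma_r(M)\ge\sigma_r(M\Pi)\ge\tfrac12\sigma_r(X^*\Pi)-10\tau\ge\tfrac12\sigma-O(\tau)\ge\sigma/3.\tag{7}$$

**Step 3: the other columns.** Put $Z=M(I-\Pi)$. For a unit vector $z\in\mathbb R^q$, we have $Zz=\frac1mA_S^\top\xi$, where $\xi$ stacks the vectors $z_kv_k$ with $k\in S$. Truncation gives $\|v_k\|^2\le m\alpha$, so $\|\xi\|^2\le m\alpha$. By (c) and (d), $\|A_S\|=O(\sqrt N)$. With (b), this gives
$$\|Z\|\le\|A_S\|\sqrt{\alpha/m}=O(\tau/\sigma).\tag{8}$$

**Step 4: the singular vectors.** Let $\Sigma$ and $V$ contain the top $r$ singular values and right singular vectors of $M$. Then
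$$U_0=MV\Sigma^{-1},\qquad V=M^\top U_0\Sigma^{-1}.$$
Since $PM=PE+PZ$ and $ZM^\top=ZZ^\top$, it follows that
$$PU_0=PEV\Sigma^{-1}+PZZ^\top U_0\Sigma^{-2}.$$
By (7), (8) and $\tau\le\sigma^3$,
$$\|PU_0\|\le\frac{30\tau}{\sigma}+O\Big(\frac{\tau^2}{\sigma^4}\Big)=O\Big(\frac\tau\sigma\Big).\qquad∎$$

## 5. Proof of Theorem 1

For $m=m_0$, condition (1) says that $\tau\le\sigma^3/\sqrt{Cr}$. For large $C$, Proposition 5 gives
$$\mathrm{SD}(U_0)\le\sqrt r\,\mathrm{SD}_2(U_0)\le K\sigma^2/\sqrt C\le0.09\sigma^2=\delta_0,$$
except with probability $4e^{-11N}\le\frac12n^{-10}$.

For $m=m_t$ with $t\ge1$, condition (2) gives $\tau\le\sigma^2/\sqrt C\le\sigma^2/90$. The batches of iteration $t$ are independent of the past, so Proposition 4 applies conditionally whenever $\mathrm{SD}(U_{t-1})\le\delta_{t-1}$. Induction and a union bound give all the bounds for $t\le T$.

For the last assertion, take $\eta=\frac12$ and $T\ge5\kappa^2\log(1/\epsilon)$. Then
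$$\delta_T\le1.1\,\delta_{T-1}\le\frac{1.1\cdot0.09}{0.8}\,e^{-0.2\sigma^2T}\le\epsilon.\qquad∎$$

## 6. Addendum: linear dependence on the rank

The second factor of $r$ in (1) was used only to pass from $\mathrm{SD}_2$ to $\mathrm{SD}$. Working in operator norm removes it.

**Theorem 6.** *Replace (1) by $m_0q\ge C\kappa^6\mu^2(n+q)r$. Then Theorem 1 holds with $\mathrm{SD}_2$ in place of $\mathrm{SD}$ and $\|X_t-X^*\|$ in place of $\|X_t-X^*\|_F$. The column-wise bounds are unchanged.*

*Proof.* Proposition 5 gives $\mathrm{SD}_2(U_0)\le\delta_0$. It remains to prove Proposition 4 in operator norm, with $\delta=\mathrm{SD}_2(U)$. The bounds $\|p_k\|\le\delta\|x_k^*\|$ and $\|h_k\|\le1.1\|p_k\|$ still hold, and Step 3 works in either norm. So it suffices to show that $\|H\|\le1.1\delta$ and $\|E\|\le9\tau\delta$.

The least-squares formula gives $h_k=f_k-p_k$, where $f_k=U(A_kU)^\dagger A_kp_k$. Since $U^\top p_k=0$, the vector $A_kp_k$ is independent of $A_kU$. Condition on all the matrices $A_kU$, and suppose that $\sigma_r(A_kU)\ge0.96\sqrt m$ for every $k$, as (4) implies. The $f_k$ are then independent centered Gaussian vectors with covariances at most $\delta^2\rho^2I/(0.96^2m)$.

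By Lemma 2, $\|[f_k]\|\le8\tau\delta\le0.1\delta$, except with probability $e^{-11N}$. This extra failure probability fits within the allowance $\frac12n^{-10}$. As $\|[p_k]\|\le\delta$, we get $\|H\|\le1.1\delta$, and (5) follows as before. Finally,
$$\|E\|\le\|W\|\,\|\Lambda\|\,\|B\|\le7\sqrt N\cdot\frac{1.04\cdot1.1\,\delta\rho}{\sqrt m}\cdot1.1\le9\tau\delta.\qquad∎$$

Thus, for $\epsilon\le\frac12$, AltGD-Min recovers every column to relative error $\epsilon$ from
$$O\Big(\big[\kappa^6\mu^2(n+q)r+\kappa^2q\log(nq)\big]\log(1/\epsilon)\Big)$$
measurements in total. The bounds in [1, 2] are quadratic in $r$, and I know of no earlier linear bound for this algorithm. Rates linear in $r$ are known for other estimators in multi-task regression; see [9] and the references there.

## References

1. S. Nayer and N. Vaswani, *Fast and sample-efficient federated low rank matrix recovery from column-wise linear and quadratic projections*, IEEE Trans. Inform. Theory, 2023. arXiv:2102.10217.
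2. N. Vaswani, *Efficient federated low rank matrix recovery via alternating GD and minimization: a simple proof*, IEEE Trans. Inform. Theory, 2024. arXiv:2306.17782.
3. N. Vaswani, *AltGDmin: alternating GD and minimization for partly-decoupled (federated) optimization*, Foundations and Trends in Optimization, 2025. arXiv:2504.14741.
4. L. Collins, H. Hassani, A. Mokhtari and S. Shakkottai, *Exploiting shared representations for personalized federated learning*, ICML, 2021. arXiv:2102.07078.
5. T. Sarlós, *Improved approximation algorithms for large matrices via random projections*, FOCS, 2006.
6. Y. Plan, R. Vershynin and E. Yudovina, *High-dimensional estimation with geometric constraints*, Information and Inference, 2017.
7. R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, in *Compressed Sensing: Theory and Applications*, Cambridge University Press, 2012. arXiv:1011.3027.
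8. R. Vershynin, *High-Dimensional Probability*, first edition, Cambridge University Press, 2018.
9. S. Ding, F. Du and C. Fang, *Near-optimal and efficient first-order algorithm for multi-task learning with shared linear representation*, 2026. arXiv:2605.00473.
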